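\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\OT}{{\Omega_T}}
\newcommand{\Ot}{{\Omega_\tau}}
\newcommand{\V}{V_T^{M,\infty}(\Omega)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}

\title{Parabolic equations in time and space dependent anisotropic
Musielak--Orlicz spaces: a short proof of existence and the range of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
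We consider the Cauchy--Dirichlet problem for
\[
\partial_t u-\dv A(t,x,\nabla u)=f\qquad\text{in }(0,T)\times\Omega,\quad\Omega\subset\rn,
\]
with a monotone field $A$ governed by an anisotropic $N$-function $M(t,x,\xi)$
of arbitrary growth. A theorem of Chlebicka, Gwiazda and Zatorska-Goldstein
asserts that there is exactly one weak solution if $M$ satisfies a balance
condition, $(\cM)$ or $(\cM_p)$, or if the associated space is reflexive.
We prove existence by a short blow-up argument which needs none of these
hypotheses. We prove uniqueness under $(\cM)$, and under $(\cM_p)$ with
$p\le N$, using a single test function. In the remaining cases, namely
$(\cM_p)$ with any $p>N$ and the reflexive case, the uniqueness assertion is
false, and we give a counterexample.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the well-posedness theorem of Chlebicka,
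Gwiazda and Zatorska-Goldstein \cite[Theorem~1.2]{CGZ} for parabolic equations
of general growth. Its existence part turns out to hold for every locally
integrable $N$-function. Its uniqueness part needs a correction: we prove it
under each of the hypotheses of \cite{CGZ} that implies it, and disprove it
under the others.

\subsubsection*{Musielak--Orlicz spaces}

In Orlicz--Sobolev spaces smooth functions are dense in the modular sense
\cite{Gossez}. When the modular function depends on the position this may fail,
as shown by Zhikov's examples of Lavrentiev's phenomenon \cite{Zhikov} and their
fractal versions by Balci, Diening and Surnachev \cite{BDS}. Density is restored
by balance conditions, which limit the oscillation of $M(\cdot,\cdot,\xi)$ on
small sets in terms of $|\xi|$. For double phase energies see \cite{BCDM} and,
in the parabolic case, \cite{KKO}.

\subsubsection*{PDEs in generalised Orlicz spaces}

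The usual way to solve the equation is to prove density, deduce an energy
equality, and use that equality to identify the limit of approximate fluxes.
It was followed in \cite{ElMes} for Orlicz spaces and in \cite{ASG,CGZ} for
modular functions depending on $(t,x)$. The simplest version known to us is due
to Bul\'\i\v{c}ek, Gwiazda and Skrzeczkowski \cite{BGS}, who need no regularity
of $M$ in time. They keep a balance condition in space, a modular approximation
theorem and a local energy equality, and their uniqueness theorem for the
Dirichlet problem is restricted to isotropic $M$. For power growth with a
measurable exponent $p(t,x)$, existence without density was obtained by
Alkhutov and Zhikov \cite{AZ}.

\subsubsection*{Our objectives}

Let $\Omega\subset\rn$, $N\ge2$, be a bounded Lipschitz domain and let
$\Ot=(0,\tau)\times\Omega$. The problem is
\begin{equation}\label{eq:main}
\begin{cases}
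\partial_t u-\dv A(t,x,\nabla u)=f&\text{in }\OT,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Throughout, $M$ is a locally integrable $N$-function and $M^*$ is its conjugate
(see Section~\ref{sec:frame}). We usually omit the arguments $(t,x)$. The
hypotheses of \cite{CGZ} on $A:\OT\times\rn\to\rn$ are the following, for a.e.\
$(t,x)$ and all $\xi,\eta\in\rn$.
\begin{itemize}
\item[$(\cA1)$] $A$ is measurable in $(t,x)$ and continuous in $\xi$.
\item[$(\cA2)$] $M(\xi)\le A(\xi)\cdot\xi$ and $c_AM^*(A(\xi))\le M(\xi)$,
where $c_A>0$.
\item[$(\cA3)$] $(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge0$.
\end{itemize}
We shall only use a consequence of $(\cA2)$.
\begin{itemize}
\item[$(\cA2')$] $A(\xi)\cdot\xi\ge c_0\big(M(\xi)+M^*(A(\xi))\big)-g$, where
$c_0>0$ and $0\le g\in L^1(\OT)$.
\end{itemize}
Put
\[
\V=\{u\in L^\infty(0,T;L^2(\Omega))\cap L^1(0,T;W^{1,1}_0(\Omega)):\ \nabla u\in L_M\}.
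\]
A \emph{weak solution} of \eqref{eq:main} is a function $u\in\V$ with
$A(\nabla u)\in L_{M^*}$ such that
\begin{equation}\label{eq:weak}
-\int_\OT u\,\partial_t\vp-\int_\Omega u_0\vp(0)+\int_\OT A(\nabla u)\cdot\nabla\vp
=\int_\OT f\vp\qquad\text{for all }\vp\in C_c^\infty([0,T)\times\Omega).
\end{equation}
The requirement $A(\nabla u)\in L_{M^*}$ is explicit in \cite{BGS}. In
\cite{CGZ} it is a hypothesis of the comparison principle from which uniqueness
is derived. Under $(\cA2)$ it is automatic if $\int_\OT M(\nabla u)<\infty$,
and hence for all $u\in\V$ if $M\in\Delta_2$.

To state the balance condition, for an interval $I$ and a cube $Q$ let
$M_{I,Q}(\xi)$ be the essential infimum of $M(\cdot,\cdot,\xi)$ over
$(I\times Q)\cap\OT$, and let $M_{I,Q}^{**}$ be the greatest convex minorant of
$M_{I,Q}$. We say that $I\times Q$ has \emph{size} $\delta$ if $|I|<\delta$ and
$\operatorname{diam}Q<4\delta\sqrt N$. Let $p\ge1$.
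\begin{itemize}
\item[$(\cM_p)$] There are $c,r_0,\delta_0>0$ and a function $\Theta$,
nondecreasing in both variables, with
$\limsup_{\delta\to0}\Theta(\delta,\delta^{-N/p})<\infty$, such that
\[
c|\xi|^p\le M(t,x,\xi)\le\Theta(\delta,|\xi|)\,M_{I,Q}^{**}(\xi)
\]
for every $I\times Q$ of size $\delta<\delta_0$, a.e.\
$(t,x)\in(I\times Q)\cap\OT$ and all $|\xi|>r_0$.
\end{itemize}
For $p=1$ the lower bound is automatic, and $(\cM_1)$ is the condition called
$(\cM)$ in \cite{CGZ}.

\subsubsection*{Main results}

Theorem~1.2 of \cite{CGZ} asserts existence and uniqueness for bounded $f$ and
$u_0$ under $(\cA1)$--$(\cA3)$, provided that $M$ satisfies $(\cM)$ or
$(\cM_p)$, or that $M,M^*\in\Delta_2$. We prove the following.

\begin{theo}[Existence and uniqueness]\label{theo:main}
Let $M$ be a locally integrable $N$-function, let $A$ satisfy $(\cA1)$,
$(\cA2')$ and $(\cA3)$, and let $f\in L^2(\OT)$ and $u_0\in L^2(\Omega)$.
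\begin{itemize}
\item[(a)] Problem \eqref{eq:main} has a weak solution $u$ such that, for a.e.\
$\tau\in(0,T)$,
\begin{equation}\label{eq:energy}
\tfrac12\|u(\tau)\|_{L^2}^2+\int_\Ot A(\nabla u)\cdot\nabla u
\le\tfrac12\|u_0\|_{L^2}^2+\int_\Ot fu .
\end{equation}
\item[(b)] If $M$ satisfies $(\cM)$, or $(\cM_p)$ with $p\le N$, then there is
no other weak solution.
\end{itemize}
\end{theo}

\begin{theo}[Non-uniqueness in the remaining cases]\label{theo:counter}
Let $p>N\ge2$. There are a ball $\Omega\subset\rn$, an exponent $q>p$ and a
Lipschitz function $a\ge0$ on $(0,1)\times\Omega$ such that
\[
M=|\xi|^p+a(t,x)|\xi|^q,\qquad A=|\xi|^{p-2}\xi+a(t,x)|\xi|^{q-2}\xi
\]
satisfy $(\cA1)$--$(\cA3)$, $(\cM_p)$ and $M,M^*\in\Delta_2$, and yet
\eqref{eq:main} with $T=1$, $f=0$ and $u_0=0$ has a nonzero weak solution.
\end{theo}

Since $u=0$ solves the same problem, the statement in \cite{CGZ} cannot be
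proved as printed, and the two theorems together settle each of its cases. The
isotropic version \cite[Theorem~1.1]{CGZ} is covered in Section~\ref{sec:iso}.

\begin{rem}
If $M$ has growth at least $p>N$, uniqueness still holds when
$\Theta(\delta,\delta^{-1})$ stays bounded, because this is $(\cM_N)$. As for
the argument in \cite{CGZ}, its Lemmas~3.1 and~3.2 normalise a vector field in
$L^\infty(0,T;L^1(\Omega))$ and in $L^\infty(\OT)$, respectively. They are then
applied to gradients, which need not lie in these spaces.
\end{rem}

\subsection*{Methods}

For existence we never test the limit equation with its solution. The
monotonicity argument needs only a pointwise inequality, and this can be checked
after blowing up at a Lebesgue point, where the solution becomes affine and is
an admissible comparison function (Lemma~\ref{lem:cc}). The proof takes place
in $L^1$ and $L^2$. It uses no density theorem, no integration-by-parts formula,
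and no duality or existence theory in Orlicz spaces. For uniqueness we test the
difference of two equations once (Lemma~\ref{lem:approx}). These two lemmas and
Section~\ref{sec:main}, with the elementary facts of Sections~\ref{sec:frame}
and~\ref{sec:reg}, make up the whole proof of Theorem~\ref{theo:main}.
Section~\ref{sec:counter} is needed only for Theorem~\ref{theo:counter}.

Several ideas are borrowed. Lemma~\ref{lem:cc} is an $L^1$ relative of the
compensated compactness lemmas of Zhikov and Pastukhova \cite{ZP}. Its proof
combines bounded test functions, as in Boccardo and Murat \cite{BM}, with the
blow-up method of Fonseca and M\"uller \cite{FM}. In the uniqueness proof,
Jensen's inequality for $M_{I,Q}^{**}$ is used as in \cite{CGZ}, the gradient
bound for mollified truncations as in \cite{BGS}, and the convexity inequality
for time differences as in Alt and Luckhaus \cite{AL}. Joint smoothing in time
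and space appears in \cite{KKO}. The counterexample adapts the construction of
\cite{BDS} to space-time, with weights vanishing to high order as in
\cite{BCDM}.

\section{Analytical framework}\label{sec:frame}

A \emph{locally integrable $N$-function} is a map $M:\OT\times\rn\to[0,\infty)$
that is integrable in $(t,x)$ for each $\xi$, is even and convex in $\xi$, has
positive essential infimum for each $\xi\ne0$, and satisfies $M(0)=0$ and
\[
M(t,x,\xi)/|\xi|\to0\ \text{ as }\xi\to0,\qquad
M(t,x,\xi)/|\xi|\to\infty\ \text{ as }|\xi|\to\infty,
\]
essentially uniformly in $(t,x)$. Its conjugate is
$M^*(\eta)=\sup_\xi(\xi\cdot\eta-M(\xi))$, so that the Fenchel--Young inequality
$|\xi\cdot\eta|\le M(\xi)+M^*(\eta)$ holds. The linear space $L_M$ consists of
the measurable fields $\xi$ with $\int_\OT M(\xi/\lambda)<\infty$ for some
$\lambda>0$, and $L_{M^*}$ is defined likewise. We write $M\in\Delta_2$ if
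$M(2\xi)\le cM(\xi)$ up to an integrable function of $(t,x)$. The letter $c$
denotes constants that may change from line to line.

For $L>0$ the function $\mu_L=\sup_{|\xi|\le L}M(\cdot,\cdot,\xi)$ is
integrable, since by convexity it is bounded by the sum of the values of $M$ at
the vertices of a cube. In particular $L^\infty\subset L_M$. Superlinearity and
the definition of $M^*$ give
\begin{equation}\label{eq:super}
L|\xi|\le M(\xi)+c_L,\qquad L|\eta|\le M^*(\eta)+\mu_L .
\end{equation}

\begin{lem}\label{lem:weak}
Let $\Phi$ be $M$ or $M^*$. If $\int_\OT\Phi(\xi_n)\le C$ for all $n$, then a
subsequence of $(\xi_n)$ converges weakly in $L^1$ to some $\xi$ with
$\int_\OT\Phi(\xi)\le C$.
\end{lem}

\begin{proof}
By \eqref{eq:super}, $\int_E|\xi_n|\le C/L+L^{-1}\int_E(c_L+\mu_L)$ for all
measurable $E$ and all $L$, so the Dunford--Pettis theorem applies. The set
$\{\xi:\int_\OT\Phi(\xi)\le C\}$ is convex, and closed in $L^1$ by Fatou's
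lemma. Hence it is weakly closed.
\end{proof}

Condition $(\cM_p)$ will enter only through the inclusion $L_M\subset L^p$ and
the following consequence of convexity. There are $\Lambda\ge1$ and
$\mu=\mu_{r_0}\in L^1(\OT)$ such that, for small $\delta$ and every $I\times Q$
of size $\delta$,
\begin{equation}\label{eq:bal}
M(t,x,\xi/\Lambda)\le M_{I,Q}^{**}(\xi)+\mu(t,x)
\quad\text{for a.e. }(t,x)\in(I\times Q)\cap\OT\text{ and all }|\xi|\le\delta^{-N/p}.
\end{equation}

\section{Approximation}

The next lemma is used for uniqueness only. Functions on $\OT$ are extended by
zero.

\begin{lem}\label{lem:approx}
Let $M$ satisfy $(\cM_p)$ with $1\le p\le N$. Let
$v\in L^1(0,T;W^{1,1}_0(\Omega))$ with $|v|\le1$ and $\nabla v\in L_M$. For
small $h>0$ there are functions $v_h$ with $v_h(t)\in C_c^\infty(\Omega)$, and
$v_h(t)=0$ whenever $v(t)=0$, such that $\|v_h-v\|_{L^2(\OT)}\le ch$ and
\begin{equation}\label{eq:approx}
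\int_\OT\beta(t,x)\cdot\Big(\frac1h\int_t^{t+h}\nabla v_h(s,x)\,ds\Big)dx\,dt
\xrightarrow[h\to0]{}\int_\OT\beta\cdot\nabla v
\qquad\text{for every }\beta\in L_{M^*}.
\end{equation}
\end{lem}

\begin{proof}
Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity
$(\chi_i)$ on $\overline\Omega$ and closed balls $B_i\subset B(0,1)$ such that
$(\overline\Omega\cap\supp\chi_i)+\ve B_i\subset\Omega$ for small $\ve>0$.
Indeed, in a boundary chart one takes $B_i$ inside an interior cone. Let
$\varrho^i$ be a smooth probability density supported in $B_i$, let
$\varrho^i_\ve=\ve^{-N}\varrho^i(\cdot/\ve)$, and put
\[
v_h(t)=\sum_i\varrho^i_\ve*(\chi_iv(t))\in C_c^\infty(\Omega),
\qquad \ve=h^{N/p}\le h .
\]
Let $r=\min\{p,2\}$. As $\nabla v\in L^r$, we have $\|v_h-v\|_{L^r}\le c\ve$.
Moreover $|v_h-v|\le c$, so
$\|v_h-v\|_{L^2}^2\le c\ve^r=ch^{Nr/p}\le ch^2$, because $N\ge2$ and $p\le N$.

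It suffices to prove \eqref{eq:approx} for each summand. Put
$\xi=\nabla(\chi_iv)\in L_M$. The corresponding summand in the bracket is
$\zeta_h=K_h*\xi$, where
$K_h(t,x)=h^{-1}\mathbf 1_{(-h,0)}(t)\varrho^i_\ve(x)$. Putting the derivative
on the kernel gives $|\zeta_h|\le c/\ve=ch^{-N/p}$. We can therefore fix
$\lambda$, independent of $h$, such that $|\zeta_h|/\lambda\le(2h)^{-N/p}$ and
both $F=M(\xi/\lambda)$ and $M^*(\beta/\lambda)$ are integrable.

The value $\zeta_h(t,x)$ is an average of $\xi$ over $[t,t+h]\times B(x,h)$.
This set lies in some $I\times Q$ of size $2h$ with rational vertices; using
only such sets keeps the exceptional null sets countable in number. On
$(I\times Q)\cap\OT$ we have $M_{I,Q}^{**}\le M$ a.e., and
$M_{I,Q}^{**}(0)=0$. By \eqref{eq:bal} and Jensen's inequality, a.e.\ in $\OT$,
\[
M\big(\zeta_h/(\Lambda\lambda)\big)\le M_{I,Q}^{**}(\zeta_h/\lambda)+\mu\le K_h*F+\mu .
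\]
Consequently
$|\beta\cdot\zeta_h|\le\Lambda\lambda^2\big(M^*(\beta/\lambda)+K_h*F+\mu\big)$.
The right-hand side converges in $L^1$, and $\zeta_h\to\xi$ in $L^1$. Vitali's
theorem gives $\int_\OT\beta\cdot\zeta_h\to\int_\OT\beta\cdot\xi$.
\end{proof}

\section{Auxiliary results}

The labels (C1)--(C6) refer to the classical facts stated in
Section~\ref{sec:classics}.

\subsection{A pointwise compensated compactness lemma}

This lemma takes the place of the energy equality. It does not involve $M$.

\begin{lem}\label{lem:cc}
Let $u_n\in L^2(0,T;H^1(\Omega))$ and $\sigma_n,f\in L^2(\OT)$ satisfy
$\partial_tu_n=\dv\sigma_n+f$ in distributions. Suppose that $u_n\to u$ in
$L^1(\OT)$ and that
\[
\nabla u_n\rightharpoonup\nabla u,\qquad\sigma_n\rightharpoonup\sigma,\qquad
e_n\rightharpoonup e\qquad\text{weakly in }L^1(\OT).
\]
If $e_n\le\sigma_n\cdot\nabla u_n$ a.e.\ for every $n$, then
$e\le\sigma\cdot\nabla u$ a.e.
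\end{lem}

\begin{proof}
Let $P=(-1,1)\times B(0,1)$. Given $(t_0,x_0)\in\OT$ and small $r>0$, write
$\phi^r(s,y)=\phi(t_0+r^2s,x_0+ry)$ for $(s,y)\in P$. Almost every $(t_0,x_0)$
is a Lebesgue point of $(\nabla u,\sigma,e,f)$ with respect to parabolic
cylinders. We fix such a point, so that as $r\to0$
\[
\big((\nabla u)^r,\sigma^r,e^r,f^r\big)\to(\xi_0,\sigma_0,e_0,f_0)\quad\text{in }L^1(P),
\]
where the limit is the value at $(t_0,x_0)$. Define
\[
v_{n,r}=\frac{u_n^r-c_r}{r}-\xi_0\cdot y,\qquad v_r=\frac{u^r-c_r}{r}-\xi_0\cdot y,
\]
with the constant $c_r$ chosen so that $\int_Pv_r=0$. Then
$\nabla v_{n,r}=(\nabla u_n)^r-\xi_0$ and
$\partial_sv_{n,r}=\dv\sigma_n^r+rf^r$, and the same identities hold without
the index $n$.

First, $v_r\to0$ in $L^1(P)$. To see this, take $\psi\in C_c^\infty(B(0,1))$
with $\int\psi=1$ and put $m_r(s)=\int v_r(s,y)\psi(y)\,dy$. The Poincar\'e
inequality in $y$ and the equation $\partial_sv_r=\dv(\sigma^r-\sigma_0)+rf^r$
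give
\[
\|v_r-m_r\|_{L^1(P)}+\|m_r'\|_{L^1(-1,1)}
\le c\int_P\big(|(\nabla u)^r-\xi_0|+|\sigma^r-\sigma_0|+r|f^r|\big)\to0 .
\]
Thus the $L^1$ distance from $v_r$ to the constants tends to zero, and $v_r$ has
mean zero.

Now let $S(v)=\sqrt{1+v^2}-1$. Then $S'$ and $S''>0$ are bounded,
$S(0)=S'(0)=0$ and $S''(0)=1$. Fix $0\le\vp\in C_c^\infty(P)$ with $\int\vp=1$.
The equation for $v_{n,r}$ may be tested with $\vp S'(v_{n,r})$, as one sees by
mollifying it, since $\nabla v_{n,r}$, $\sigma_n^r$ and $f^r$ are in $L^2$.
Using $e_n^r-\sigma_n^r\cdot\xi_0\le\sigma_n^r\cdot\nabla v_{n,r}$, we obtain
\[
\int_P\vp\,S''(v_{n,r})\,(e_n^r-\sigma_n^r\cdot\xi_0)
\le\int_P\Big(S(v_{n,r})\,\partial_s\vp
+S'(v_{n,r})\,(rf^r\vp-\sigma_n^r\cdot\nabla\vp)\Big).
\]
Let $n\to\infty$ and then $r\to0$. Both times $S(\cdot)$ converges in $L^1$,
while $S'(\cdot)$ and $S''(\cdot)$ are bounded, converge in measure, and
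multiply functions that converge weakly in $L^1$. By (C5) the inequality becomes
$e_0-\sigma_0\cdot\xi_0\le0$.
\end{proof}

\subsection{The regularized problem}\label{sec:reg}

Let $A$ satisfy $(\cA1)$, $(\cA2')$ and $(\cA3)$. By (C1) the resolvent
$J_n=(\mathrm{id}+\frac1nA)^{-1}$ is defined and $1$-Lipschitz in $\xi$. It is
measurable in $(t,x)$, because for compact $K$ we have $J_n\xi\in K$ exactly
when $\min_{\eta\in K}|\eta+\frac1nA(\eta)-\xi|=0$. The field
\[
A_n(\xi)=A(J_n\xi)+\tfrac1n\xi=n(\xi-J_n\xi)+\tfrac1n\xi
\]
is Lipschitz and strongly monotone in $\xi$, uniformly in $(t,x)$. For
$\eta=J_n0$ we have $\eta=-\frac1nA(\eta)$, so
$|A_n(0)|^2=-nA(\eta)\cdot\eta\le ng$ and $A_n(0)\in L^2(\OT)$. By (C2), problem
\eqref{eq:main} with $A_n$ in place of $A$ has a solution
$u_n\in L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^2(\Omega))$. Put
\[
\eta_n=J_n\nabla u_n,\qquad\alpha_n=A(\eta_n),\qquad\sigma_n=A_n(\nabla u_n).
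\]
Then
\begin{equation}\label{eq:rel}
\nabla u_n=\eta_n+\tfrac1n\alpha_n,\qquad
\sigma_n=\alpha_n+\tfrac1n\nabla u_n,\qquad
\sigma_n\cdot\nabla u_n=\alpha_n\cdot\eta_n+\tfrac1n\big(|\alpha_n|^2+|\nabla u_n|^2\big),
\end{equation}
and by (C3), for every $\tau\in[0,T]$,
\begin{equation}\label{eq:en-n}
\tfrac12\|u_n(\tau)\|_{L^2}^2+\int_\Ot\sigma_n\cdot\nabla u_n
=\tfrac12\|u_0\|_{L^2}^2+\int_\Ot fu_n .
\end{equation}
The last integral is at most
$\sqrt T\|f\|_{L^2}\sup_t\|u_n(t)\|_{L^2}$. Hence $(\cA2')$ and \eqref{eq:rel}
yield, with $c$ independent of $n$,
\begin{equation}\label{eq:apriori}
\sup_t\|u_n(t)\|_{L^2}^2
+\int_\OT\Big(M(\eta_n)+M^*(\alpha_n)+\tfrac1n|\alpha_n|^2+\tfrac1n|\nabla u_n|^2\Big)\le c .
\end{equation}

\section{The main proof}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{theo:main}(a)]
\textbf{Passage to the limit.}
By \eqref{eq:apriori}, $\frac1n\alpha_n$ and $\frac1n\nabla u_n$ tend to zero in
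$L^2$. By \eqref{eq:rel} and Lemma~\ref{lem:weak}, $u_n$ is then bounded in
$L^1(0,T;W^{1,1}_0(\Omega))$, and $\partial_tu_n=\dv\sigma_n+f$ is bounded in
$L^1(0,T;H^{-s}(\Omega))$ for $s>N/2+1$. By (C4) and Lemma~\ref{lem:weak}, along
a subsequence,
\[
u_n\to u\ \text{ in }L^1\text{ and a.e.},\qquad
\eta_n,\nabla u_n\rightharpoonup\nabla u,\qquad
\alpha_n,\sigma_n\rightharpoonup\sigma\quad\text{weakly in }L^1,
\]
where $u\in\V$ and $M(\nabla u),M^*(\sigma)\in L^1(\OT)$. In the limit,
\eqref{eq:weak} holds with $\sigma$ in place of $A(\nabla u)$.

\textbf{Identification of the flux.}
Let $z=J_1(\nabla u+\sigma)$, that is, $z+A(z)=\nabla u+\sigma$. Fix $j$, let
$E_j=\{|z|+|A(z)|\le j\}$, and define
\[
e_n=\alpha_n\cdot z+A(z)\cdot(\eta_n-z)\ \text{ on }E_j,\qquad
e_n=-g\ \text{ on }\OT\setminus E_j .
\]
By $(\cA3)$, $(\cA2')$ and \eqref{eq:rel} we have
$e_n\le\alpha_n\cdot\eta_n\le\sigma_n\cdot\nabla u_n$. Moreover $e_n$ converges
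weakly in $L^1$ to the function $e$ equal to
$\sigma\cdot z+A(z)\cdot(\nabla u-z)$ on $E_j$ and to $-g$ elsewhere.
Lemma~\ref{lem:cc} gives, a.e.\ on $E_j$,
\[
0\le\sigma\cdot\nabla u-e=(\sigma-A(z))\cdot(\nabla u-z)=-|\nabla u-z|^2 .
\]
Since $j$ is arbitrary, $z=\nabla u$ and hence $\sigma=A(\nabla u)$ a.e.\ in
$\OT$. Thus $u$ is a weak solution.

\textbf{Energy inequality.}
We now know that $e=\sigma\cdot\nabla u$ on $E_j$, and
$\sigma\cdot\nabla u\in L^1$ by the Fenchel--Young inequality. We have
$\liminf_n\int_\Ot\sigma_n\cdot\nabla u_n\ge\int_\Ot e$, and the right-hand side
tends to $\int_\Ot\sigma\cdot\nabla u$ as $j\to\infty$. Now \eqref{eq:energy}
follows from \eqref{eq:en-n}, Fatou's lemma and the weak convergence of $u_n$ in
$L^2(\OT)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(b)]
Let $u^1,u^2$ be weak solutions. Put $w=u^1-u^2$ and
$\beta=A(\nabla u^1)-A(\nabla u^2)\in L_{M^*}\subset L^1$, both extended by
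zero. Then $\beta\cdot\nabla w\ge0$. By \eqref{eq:weak}, for a.e.\ $t<T$ and all
$\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{eq:diff}
\int_\Omega\big(w(t)-w(t-h)\big)\phi=-\int_{t-h}^t\int_\Omega\beta\cdot\nabla\phi .
\end{equation}
Let $T_1(s)=\max\{-1,\min\{s,1\}\}$ and $G(s)=\int_0^sT_1$. Fix a Lebesgue point
$\tau\in(0,T)$ of $t\mapsto\int_\Omega G(w(t))$ and apply
Lemma~\ref{lem:approx} to $v=T_1(w)\mathbf 1_{\{0<t<\tau\}}$. For $0<t<\tau$,
convexity of $G$ gives
\[
G(w(t))-G(w(t-h))\le\big(w(t)-w(t-h)\big)\,v(t).
\]
We write $v=(v-v_h)+v_h$, use \eqref{eq:diff} with $\phi=v_h(t)$, integrate over
$t\in(0,\tau)$ and divide by $h$. By Fubini's theorem,
\[
\frac1h\int_{\tau-h}^\tau\int_\Omega G(w)
\le\|w-w(\cdot-h)\|_{L^2(\OT)}\,\frac{\|v-v_h\|_{L^2(\OT)}}h
-\int_\OT\beta\cdot\Big(\frac1h\int_t^{t+h}\nabla v_h\,ds\Big).
\]
As $h\to0$, the first term on the right vanishes, because translations are
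continuous in $L^2$ and the quotient is bounded. By \eqref{eq:approx},
\[
\int_\Omega G(w(\tau))\le-\int_{\Ot\cap\{|w|<1\}}\beta\cdot\nabla w\le0 .
\]
Hence $w(\tau)=0$ for a.e.\ $\tau$.
\end{proof}

\section{Non-uniqueness}\label{sec:counter}

We construct a solution of a linear equation which gains energy on a Cantor set
of times. Theorem~\ref{theo:main}(a) then turns it into a nonzero solution of
the nonlinear problem.

For $0<D<1$ let $K\subset[0,1]$ be the symmetric Cantor set of dimension $D$,
and let $d=\dist(\cdot,K)$. For $s$ in a bounded range we have
$|\{d\le s\}|\le cs^{1-D}$, so $d^{-\gamma}$ is locally integrable for
$\gamma<1-D$. The Cantor function $C:\R\to[0,1]$ is nondecreasing, $D$-H\"older
and positive on $(0,\infty)$, with $C(0)=0$, and $dC$ is a probability measure
on $K$. Let $\Gamma(\cdot,\ve)$ be the convolution of $C$ with a standard
mollifier supported in $[-\ve,\ve]$, and let $\Gamma(\cdot,0)=C$. Derivatives of
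the mollifier have mean zero. Therefore, for $\ve>0$ and $j=1,2$,
\begin{equation}\label{eq:Gamma}
|\nabla^j_{s,\ve}\Gamma(s,\ve)|\le c\,\ve^{D-j}\,\mathbf 1_{\{d(s)\le\ve\}},
\qquad\Gamma(s,\ve)=C(s)\ \text{ if }d(s)>\ve .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:counter}]
\textbf{The operator.}
Since $p>N$, we can choose first $D_1$ and then $D_0$ in $(0,1)$ so that
\begin{equation}\label{eq:D}
\frac Np<1-D_1<\frac{N-D_0}{p-1}.
\end{equation}
Let $K_i,d_i,C_i,\Gamma_i$ correspond to $D_i$. The index $0$ will refer to the
variable $t$, and the index $1$ to $x_1$, where $x=(x_1,x')$. Take $T=1$,
$\Omega=B(0,10)$ and
\[
R=d_0(t)+|x'|,\qquad a=(d_1(x_1)-R)_+^\kappa,\qquad
q=p+\frac{\kappa p}N,\qquad m=\frac{N+1}{D_0}.
\]
By \eqref{eq:D} we can fix $\kappa\ge1$ so large that
\begin{equation}\label{eq:kappa}
\gamma:=\frac{N-1+m+\kappa}{q-1}<1-D_1 .
\end{equation}
Conditions $(\cA1)$, $(\cA3)$ and $M,M^*\in\Delta_2$ are clear. Since
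$A(\xi)\cdot\xi=M(\xi)$ and $A(\xi)\cdot\eta\le M(\xi)+M(\eta)$, condition
$(\cA2)$ holds with $c_A=1$. As $a^{1/\kappa}$ is Lipschitz,
$a\le c(\inf a+\delta^\kappa)$ on sets of size $\delta$. The function $M_{I,Q}$
is convex, so $(\cM_p)$ holds with
$\Theta(\delta,s)=c(1+\delta^\kappa s^{\kappa p/N})$.

\textbf{A function with large gradient only where $a=0$.}
Let $\theta\in C_c^\infty(\Omega)$ equal $1$ on $B(0,5)$, and put
$w_1=\theta(x)\,\Gamma_1(x_1,R)$. This function is continuous, and locally
Lipschitz on almost every line parallel to a coordinate axis. By
\eqref{eq:Gamma},
\[
\int_\R|\nabla_{t,x}\Gamma_1(x_1,R)|^p\,dx_1\le cR^{-(1-D_1)(p-1)} .
\]
By \eqref{eq:D} the right-hand side is at most
$c\,d_0(t)^{-\gamma_0}|x'|^{-\gamma_1}$ with some $\gamma_0<1-D_0$ and
$\gamma_1<N-1$, which is locally integrable. Hence $w_1\in W^{1,p}(\OT)$, and in
particular $F:=\partial_tw_1\in L^2(\OT)$. Where $a>0$ we have $d_1>R$, so
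$\nabla w_1$ is bounded there. Thus $\int_\OT M(\nabla w_1)<\infty$.

\textbf{A flux carried by the set where $a>0$.}
Let $\rho=\rho(x_1)$ be the regularized distance to $K_1$ from (C6). Take
$\chi\in C_c^\infty(-3,4)$ with $0\le\chi\le1$ and $\chi=1$ on
$[-2,3]=\{d_1\le2\}$, so that $\rho<1$ on $\supp\chi$. Let $\omega$ be a smooth
probability density supported in the unit ball of $\R^{N-1}$. Define
\[
k(t,x_1)=\chi(x_1)\,\Gamma_0(t,\rho^m),\qquad
b(x)=\rho^{1-N}\omega(x'/\rho)\,\big(1,\rho'x'/\rho\big),
\]
\[
w_2=-b_1\,\partial_1k,\qquad\beta=-b\,\partial_tk,
\]
where $b_1$ is the first component of $b$, and $b,w_2,\beta$ are set to zero for
$x_1\in K_1$. They have the following properties.

\emph{(i) Regularity.} By \eqref{eq:Gamma} and $mD_0=N+1$, we have
$|\partial_1^jk|\le c\rho^{N+1-j}$ off $K_1$ for $j=1,2$, while $k=C_0(t)$ on
$K_1$. Hence $k$ is Lipschitz in $x_1$, and $|w_2|\le c\rho$ and
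$|\nabla w_2|\le c$ off $K_1$. So $w_2$ is continuous, uniformly Lipschitz in
$x$, and supported in $\{|x|<5\}$.

\emph{(ii) Equation.} For smooth $\phi$ the function
$x_1\mapsto\int b_1\phi\,dx'=\int\omega(y)\phi(x_1,\rho y)\,dy$ is Lipschitz
(after extension by continuity to $K_1$), with derivative
$\int b\cdot\nabla\phi\,dx'$. Multiplying by $k$ and integrating by parts in
$x_1$ gives $\dv(kb)=b_1\partial_1k=-w_2$. Since $k$ is nondecreasing in $t$ and
$0\le k\le1$,
\begin{equation}\label{eq:mass}
\int_0^1\!\!\int|\beta|\,dx'\,dt\le c\qquad\text{for every }x_1 .
\end{equation}
Thus $\beta=-\partial_t(kb)\in L^1$ and $\partial_tw_2=\dv\beta$.

\emph{(iii) Supports.} Suppose $w_2\ne0$ or $\beta\ne0$ at a point. Then
$|x'|\le\rho\le d_1/4$. Also $d_0(t)\le d_1/4$: if $d_1<2$ this follows from
\eqref{eq:Gamma}, which gives $d_0\le\rho^m$, and otherwise from $d_0\le1/2$.
Hence $R\le d_1/2$, and at such a point
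\[
w_1=C_1(x_1),\qquad\nabla_{t,x}w_1=0,\qquad a\ge(d_1/2)^\kappa .
\]

\emph{(iv) Integrability.} Since $M\ge a|\xi|^q$, we have
$M^*(\beta)\le|\beta|(|\beta|/a)^{1/(q-1)}$. Moreover
$|\beta|\le c\rho^{1-N-m}$. By (iii), \eqref{eq:mass} and \eqref{eq:kappa},
\[
\int_\OT M^*(\beta)\le\int_\OT|\beta|\Big(\frac{|\beta|}a\Big)^{1/(q-1)}
\le c\int_{-3}^4d_1^{-\gamma}\,dx_1<\infty .
\]
As $a$ is bounded, it follows also that $\beta\in L^{q'}(\OT)$.

\textbf{The energy defect.}
The continuous function $w=w_1+w_2\in\V$ satisfies $\partial_tw-\dv\beta=F$. By
(iii) and (C3),
\[
\Big[\tfrac12\|w_1\|_{L^2}^2\Big]_0^\tau=\int_\Ot Fw_1=\int_\Ot Fw,\qquad
\Big[\tfrac12\|w_2\|_{L^2}^2\Big]_0^\tau=-\int_\Ot\beta\cdot\nabla w_2=-\int_\Ot\beta\cdot\nabla w .
\]
By (iii) again, for every $t$,
\[
\int_\Omega w_1w_2\,dx=-\int_\R C_1\,\partial_1k\,dx_1=\int_{K_1}k\,dC_1=C_0(t).
\]
Adding these identities, we get for all $\tau\in(0,1)$
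\begin{equation}\label{eq:defect}
\tfrac12\|w(\tau)\|_{L^2}^2+\int_\Ot\beta\cdot\nabla w
=\tfrac12\|w(0)\|_{L^2}^2+\int_\Ot Fw+C_0(\tau),\qquad C_0(\tau)>0 .
\end{equation}

\textbf{Conclusion.}
The field $\widetilde A(\xi)=A(\xi+\nabla w)-\beta$ satisfies $(\cA1)$ and
$(\cA3)$. Put $\xi'=\xi+\nabla w$ and $g_0=M(\nabla w)+M^*(\beta)\in L^1$. The
Fenchel--Young inequality, $(\cA2)$ and the doubling of $M$ and $M^*$ give
\[
\widetilde A(\xi)\cdot\xi=(A(\xi')-\beta)\cdot(\xi'-\nabla w)\ge\tfrac12M(\xi')-cg_0,
\qquad M(\xi)+M^*(\widetilde A(\xi))\le c\big(M(\xi')+g_0\big).
\]
So $\widetilde A$ satisfies $(\cA2')$. Let $\tilde u$ be the solution provided
by Theorem~\ref{theo:main}(a) for the field $\widetilde A$, the right-hand side
$-F$ and the initial value $-w(0)$. Then $u=\tilde u+w$ is a weak solution of
\eqref{eq:main} with $f=0$ and $u_0=0$. If $u$ were zero, we would have
$\tilde u=-w$ and $\widetilde A(\nabla\tilde u)=-\beta$. The energy inequality
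\eqref{eq:energy} for $\tilde u$ would then contradict \eqref{eq:defect}.
\end{proof}

\section{Appendix}

\subsection{Classical tools}\label{sec:classics}

\begin{itemize}
\item[(C1)] (Minty \cite{Minty}.) If $B:\rn\to\rn$ is continuous and monotone,
then $\mathrm{id}+B$ is bijective and its inverse is $1$-Lipschitz.

\item[(C2)] (Lions; see \cite[Section~III.4]{Show}.) Let $B(t,x,\xi)$ be
measurable in $(t,x)$, uniformly Lipschitz and uniformly strongly monotone in
$\xi$, with $B(\cdot,\cdot,0)\in L^2(\OT)$. For $f\in L^2(\OT)$ and
$u_0\in L^2(\Omega)$ there is
$u\in L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^2(\Omega))$ with
$\partial_tu=\dv B(\nabla u)+f$ and $u(0)=u_0$.

\item[(C3)] (\cite[Section~III.1]{Show}.) If $2\le r<\infty$,
$u\in L^r(0,T;W^{1,r}_0(\Omega))$ and
$\partial_tu\in L^{r'}(0,T;W^{-1,r'}(\Omega))$, then
$u\in C([0,T];L^2(\Omega))$ and
$[\frac12\|u\|_{L^2}^2]_0^\tau=\int_0^\tau\langle\partial_tu,u\rangle\,dt$.

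\item[(C4)] (Aubin--Lions--Simon \cite[Corollary~4]{Simon}.) Let
$X\subset Y\subset Z$ be continuously embedded Banach spaces, with the first
embedding compact. A sequence bounded in $L^1(0,T;X)$, whose time derivatives
are bounded in $L^1(0,T;Z)$, is relatively compact in $L^1(0,T;Y)$.

\item[(C5)] (A consequence of the Egorov and Dunford--Pettis theorems.) On a set
of finite measure, if $F_n\rightharpoonup F$ weakly in $L^1$, and $H_n$ is
uniformly bounded and converges to $H$ in measure, then
$\int F_nH_n\to\int FH$.

\item[(C6)] (\cite[Chapter~VI, \S2]{Stein}.) For a nonempty closed set
$K\subset\R$ there is a Lipschitz function $\rho$, smooth off $K$, with
$\dist(\cdot,K)/c\le\rho\le\dist(\cdot,K)/4$ and $|\rho''|\le c/\rho$ off $K$.
\end{itemize}

\subsection{The isotropic case}\label{sec:iso}

For $M=M(t,x,s)$ with $s=|\xi|$, Theorem~1.1 of \cite{CGZ} replaces the upper
bound in $(\cM_p)$ by
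\[
M(t,x,s)\le\Theta(|t-t'|+c|x-y|,s)\,M(t',y,s)\qquad\text{for }s>r_0 .
\]
This again implies \eqref{eq:bal}. Indeed, let $I\times Q$ have small size
$\delta$ and put $\phi=M_{I,Q}$. There are constants $C,L\ge1$ such that
$M(t,x,s)\le C\phi(s)+\mu(t,x)$ on $(I\times Q)\cap\OT$ for
$s\le(L\delta)^{-N/p}$. Since $\phi(s)/s$ is nondecreasing, the function
$\int_0^s\phi(r)\,dr/r$ is convex and lies between $\phi(s/2)$ and $\phi(s)$.
Hence $\phi(s/2)\le M_{I,Q}^{**}(s)$, and \eqref{eq:bal} holds with
$\Lambda=2CL^{N/p}$. So Theorem~\ref{theo:main}(b) is valid under the isotropic
conditions when $1\le p\le N$. The example of Theorem~\ref{theo:counter}
satisfies the isotropic condition for its exponent $p>N$.

\end{document}
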